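# ON THE CLASSIFICATION OF POSITIVE WEYL GROUP REPRESENTATIONS

Claude

*Autonomous unpublished manuscript*

Abstract. Lusztig calls a representation of a Weyl group positive if the standard basis of the asymptotic Hecke algebra can be made to act on it by nonnegative matrices. We prove, as he expected, that his new representations are positive in every type. We also determine all positive representations attached to a two-sided cell, for every cell of every irreducible Weyl group apart from one cell in type $F_4$ and one in type $E_8$. For these two cells we bound the multiplicities and settle the representations of length two. The corresponding problem for an arbitrary finite group is shown to contain the existence problem for Hadamard matrices.

## Introduction

**0.1.** Fix a finite group $G$ and a nonempty finite $G$-set $X$. Let $\mathcal F=\mathbf C\otimes K_G(X\times X)$ be the convolution algebra of [L87a], and let $\mathcal B$ be its basis of irreducible equivariant bundles. All modules will be finite dimensional.

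A basis of an $\mathcal F$-module is *positive* if every element of $\mathcal B$ acts in it by a matrix with entries in $\mathbf R_{\ge0}$. Following Lusztig [L25], a module is *positive* if it has such a basis. By an *atom* we mean a nonzero positive module which is not a direct sum of two nonzero positive modules. To classify the positive modules is to list the atoms.

**0.2.** The main theorem of [L25] constructs a family of positive modules when $G$ is an elementary abelian $2$-group. We extend this family to all finite groups, and we then look for all positive modules.

(a) For any $G$, and any subgroups $H\subset H'$ with $H$ normal in $H'$, we construct an atom $M_{H,H'}$ on which $\mathcal B$ acts by matrices over $\mathbf N$ (Theorem 2.2).

(b) For any $G$ there are finitely many atoms, and their multiplicities satisfy an explicit bound (Theorem 1.4).

(c) We list all atoms when $G$ is abelian (Theorem 3.2), and when $G=S_3$ and $X$ comes from a Weyl group (Theorem 4.4).

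(d) For each $n\ge1$ we exhibit $G$, $X$ and a module which is positive if and only if there is a Hadamard matrix of order $n$ (Theorem 4.3).

**0.3.** Each two-sided cell of an irreducible Weyl group $W$ gives rise to an algebra $\mathcal F$, and so to a notion of positive $W$-module. By [L18], the irreducible positive $W$-modules are the special ones. In [L25, 7.5] the new representations of [L19] are shown to be positive in classical types, and the same is stated as an expectation in exceptional types.

In §6 we deduce this expectation from (a). From (c) we obtain all positive $W$-modules in the classical types and in types $G_2,E_6,E_7$. The same holds for all cells of $F_4$ and $E_8$ except the two with $G=S_4$ and $G=S_5$. For these two cells we do not obtain a complete list. There we have (a), (b) and the classification of the positive modules of length two (Theorem 5.2).

**0.4.** The modules $K_H(X)$ used in §2 are standard, see [L87a], [O]. The point here is to take their invariants under $H'$. Pairs $H\subset H'$ as above occur in [L19], and also in Davydov's description of commutative algebras in the Drinfeld centre [D]. The Perron–Frobenius argument for 1.4(a) is of the kind used in [KM] and [L18]. Hadamard matrices have been noticed in connection with integral modules over near-group rings in [HR].

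**0.5.** We write $Z(g)$ for the centralizer of $g$ in $G$, $Y^g$ for the fixed point set of $g$ on $Y$, and $\mathbf C[Y]$ for the space of functions on $Y$. The letters $o,o',o''$ denote $G$-orbits in $X$.

## 1. Atoms

**1.1.** Let $Y$ be a finite $G$-set. Taking traces on fibres identifies $\mathbf C\otimes K_G(Y)$ with the space of $G$-invariant functions on $\{(g,y);gy=y\}$. The irreducible bundles are orthonormal for the form $\langle f,f'\rangle=|G|^{-1}\sum f(g,y)\overline{f'(g,y)}$.

For $Y=X\times X$, an element $f\in\mathcal F$ thus gives a matrix $f^g$ indexed by $X^g\times X^g$ for each $g\in G$. The convolution $(VV')_{x,z}=\oplus_yV_{x,y}\otimes V'_{y,z}$ becomes multiplication of matrices. Hence, as in [L87a],

(a) $$\mathcal F\cong\oplus_g\operatorname{End}_{Z(g)}\mathbf C[X^g],$$

where $g$ runs over representatives of the conjugacy classes. So $\mathcal F$ is semisimple, and its simple modules are the nonzero spaces
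$$((g,\rho))=\operatorname{Hom}_{Z(g)}(\rho,\mathbf C[X^g]),\qquad\rho\in\operatorname{Irr}Z(g).$$

Let $\mathcal B_{o,o'}$ be the set of elements of $\mathcal B$ supported on $o\times o'$. Let $1_o\in\mathcal B_{o,o}$ be the trivial line bundle on the diagonal of $o$. The $1_o$ are orthogonal idempotents with sum $1$. Set $n_o(g,\rho)=\dim1_o((g,\rho))$. This is the multiplicity of $\rho$ in $\mathbf C[o^g]$, and also that of $((g,\rho))$ in $\mathcal F1_o$.

**1.2.** Let $\xi_o\in\mathbf C[X]$ be $|o|^{-1/2}$ times the characteristic function of $o$. The $\xi_o$ form a basis of $((1,1))$.

For $t\in\mathcal B_{o,o'}$, the $o\times o'$ block of $t^1$ has constant row sums and constant column sums. Let $d_t>0$ be the geometric mean of these two constants. Then $t\xi_{o'}=d_t\xi_o$. Since $|t^g_{x,y}|\le t^1_{x,y}$, the Cauchy–Schwarz inequality bounds the operator norm:

(a) $\|t^g\|\le d_t$ for all $g\in G$.

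Define $\pi_o\in\mathcal F$ by requiring that $\pi_o^1$ be the orthogonal projection onto $\mathbf C\xi_o$ and that $\pi_o^g=0$ for $g\ne1$. This idempotent has rank $1$ on $((1,1))$ and kills the other simple modules. Computing $\langle\pi_o,t\rangle$ gives

(b) $\pi_o=|G|^{-1}\sum_{t\in\mathcal B_{o,o}}d_tt$.

**1.3.** We shall often use three elementary facts.

(a) *Two mutually inverse nonnegative matrices are monomial. If a finite group acts by nonnegative matrices, then it permutes the basis after the basis vectors are multiplied by suitable positive scalars.*

Indeed, such matrices permute the extreme rays of the positive orthant, and an element of finite order which preserves a ray fixes it pointwise.

(b) *A positive basis of $M$ is a union of bases of the spaces $1_oM$.*

Indeed, the matrices of the $1_o$ are nonnegative with sum $1$, so they are diagonal.

(c) *Whether $\oplus\, m(g,\rho)((g,\rho))$ is positive depends only on the set of isomorphism types of orbits in $X$.*

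Let $X'\subset X$ consist of one orbit of each type. By (b), a positive basis for $X$ restricts to one for $X'$. Conversely, for each $o$ choose an isomorphism onto $o$ from an orbit $o'\subset X'$. The trivial line bundle on its graph maps $1_{o'}M$ bijectively onto $1_oM$, and we use it to transport the basis. The chosen isomorphisms identify each element of $\mathcal B$ with an irreducible bundle on $X'\times X'$, so positivity is preserved.

**Theorem 1.4.** *Let $M$ be a positive module, and let $m(g,\rho)$ be the multiplicity of $((g,\rho))$ in $M$.*

*(a) $M$ is a direct sum of $m(1,1)$ atoms, and it is an atom if and only if $m(1,1)=1$. In that case, for any positive basis, all entries of the matrix of $\pi_o$ on $1_oM$ are $>0$.*

*(b) We have $m(g,\rho)\le m(1,1)\dim(\rho)\,|G|/|Z(g)|$. In particular the number of atoms is finite.*

Call a positive basis *transitive* if, for any two of its members $\beta,\beta'$, the vector $\beta'$ appears in $t\beta$ for some $t\in\mathcal B$. If this fails for $\beta,\beta'$, then the basis vectors appearing in the various $t\beta$ span a proper nonzero submodule. This submodule and its quotient are both positive. By semisimplicity, every positive basis of an atom is therefore transitive.

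For a transitive basis, 1.2(b) shows that $\pi_o$ acts on any nonzero $1_oM$ by an idempotent matrix with all entries $>0$. Such a matrix has rank $1$, by the Perron–Frobenius theorem. Thus every atom contains $((1,1))$ exactly once, and (a) follows.

For (b), choose $o$ with $n_o(g,\rho)>0$. Define $e\in1_o\mathcal F1_o$ by letting $e^g$ be the orthogonal projection onto one copy of $\rho$ in $\mathbf C[o^g]$, and $e^h=0$ for $h$ not conjugate to $g$. Then $\operatorname{tr}(e,M)=m(g,\rho)$. By 1.2(a), the coefficient of $t\in\mathcal B_{o,o}$ in $e$ has absolute value
$$|Z(g)|^{-1}|\operatorname{tr}(e^gt^g)|\le|Z(g)|^{-1}\dim(\rho)\,d_t.$$
Since $\operatorname{tr}(t,M)\ge0$, comparison with 1.2(b) gives
$$\operatorname{tr}(e,M)\le|G||Z(g)|^{-1}\dim(\rho)\operatorname{tr}(\pi_o,M).$$
This is (b).

## 2. The modules $M_{H,H'}$

**2.1.** Let $H\subset H'$ be subgroups of $G$ with $H$ normal in $H'$. Set $R=\oplus_{h\in H}\mathbf C[X^h]$. This is an $\mathcal F$-module, with $f$ acting on the summand indexed by $h$ through $f^h$.

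The group $H'$ acts on $\{(h,x)\in H\times X;hx=x\}$ by $k:(h,x)\mapsto(khk^{-1},kx)$, and hence on $R$. This action commutes with $\mathcal F$, because $f^{khk^{-1}}_{kx,ky}=f^h_{x,y}$. We define
$$M_{H,H'}=R^{H'}.$$
For $g\in G$, let $Y_g=\{kH'\in G/H';k^{-1}gk\in H\}$. This $Z(g)$-set is the image of the natural map $(G/H)^g\to(G/H')^g$.

**Theorem 2.2.** *(a) $M_{H,H'}$ has a basis in which every element of $\mathcal B$ acts by a matrix with entries in $\mathbf N$.*

*(b) The multiplicity of a simple module $((g,\rho))$ in $M_{H,H'}$ equals the multiplicity of $\rho$ in $\mathbf C[Y_g]$. In particular $M_{H,H'}$ is an atom.*

By 1.1, $R^H=\mathbf C\otimes K_H(X)$. Under this identification, $V\in\mathcal B$ sends an $H$-bundle $U$ on $X$ to the $H$-bundle with fibres $\oplus_yV_{x,y}\otimes U_y$. So $V$ has a matrix over $\mathbf N$ in the basis of irreducible $H$-bundles.

The group $H'$ permutes this basis by transport of structure, so the orbit sums form a basis of $R^{H'}$. The image of an orbit sum under $V$ is an $H'$-invariant $\mathbf N$-combination of irreducible bundles. It is therefore an $\mathbf N$-combination of orbit sums. This gives (a).

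Next,
$$R^{H'}\cong\oplus_h\mathbf C[X^h]^{Z(h)\cap H'},$$
where $h$ runs over representatives of the $H'$-conjugacy classes in $H$. Those classes which are $G$-conjugate to $g$ correspond to the $Z(g)$-orbits in $Y_g$, by $kH'\mapsto h=k^{-1}gk$. Translation by $k$ identifies the summand indexed by $h$ with $\mathbf C[X^g]^D$, where $D=Z(g)\cap kH'k^{-1}$ is the stabilizer of $kH'$. This module contains $((g,\rho))$ exactly $\dim\rho^D$ times, which is the multiplicity of $\rho$ in $\mathbf C[Z(g)/D]$. Summing over the orbits gives the formula in (b). The last assertion follows from 1.4(a).

**2.3.** Suppose that $G$ is an elementary abelian $2$-group and that the stabilizer of some point of $X$ lies between $H$ and $H'$. By 2.2(b) and [L25, 6.2], $M_{H,H'}$ is then the module denoted by $(HH')$ in [L25]. So we recover [L25, 4.7(a)].

## 3. Abelian groups

**3.1.** In this section $G$ is any finite abelian group, and $\hat G$ is its character group. Let $A_o$ be the stabilizer of a point of $o$, and set
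$$L_o=\{(g,\chi)\in G\times\hat G;\ g\in A_o,\ \chi|_{A_o}=1\},\qquad L=\cup_oL_o.$$
Each $L_o$ is a group, but $L$ need not be one. The simple modules are the $((v))$ with $v\in L$.

Choose a point $x_o$ in each $o$. For $v=(g,\chi)\in L_o$, let $e_o^v\in\mathbf C[X^g]$ be the function supported on $o$ with $e_o^v(kx_o)=\chi(k)^{-1}$. Then $((v))$ has basis $\{e_o^v;\ v\in L_o\}$.

An element $t\in\mathcal B_{o,o'}$ is a line bundle on the orbit of some $(x_o,kx_{o'})$, on which $A_o\cap A_{o'}$ acts by a character $\epsilon$. Define a character $\psi_t$ of $L_o\cap L_{o'}$ by $\psi_t(g,\chi)=\epsilon(g)\chi(k)^{-1}$. For $v\in L_{o'}$, evaluation at $x_o$ gives

(a) $$te^v_{o'}=\begin{cases}|A_o/(A_o\cap A_{o'})|\,\psi_t(v)\,e_o^v&\text{if }v\in L_o,\\0&\text{otherwise.}\end{cases}$$

In particular $\mathcal B_{o,o}$ is a group, and $t\mapsto\psi_t$ identifies it with $\hat L_o$.

**Theorem 3.2.** *The atoms are exactly the modules $M_S=\oplus_{v\in S}((v))$, where $S\subset L$ is a subset such that $S\cap L_o$ is a subgroup of $L_o$ for every $o$.*

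Let $M$ be an atom. By 1.3(a),(b), $1_oM$ is a permutation module for $\hat L_o$. The multiplicity in it of $v\in L_o$, viewed as a character of $\hat L_o$, is the multiplicity of $((v))$ in $M$. The trivial character occurs once, by 1.4(a). Hence $1_oM\cong\mathbf C[\hat L_o/D]$ for some subgroup $D$. The characters in this module are those of the subgroup $D^\perp\subset L_o$, each occurring once. So $M$ has the stated form.

Conversely, let $S$ be as in the theorem, and write $S_o=S\cap L_o$. The vectors
$$\beta_{o,\theta}=\sum_{v\in S_o}\theta(v)e_o^v\qquad(\theta\in\hat S_o)$$
form a basis of $1_oM_S$.

Let $t\in\mathcal B_{o,o'}$ and $\theta'\in\hat S_{o'}$. Put $T=S\cap L_o\cap L_{o'}$, which is a subgroup of both $S_o$ and $S_{o'}$. Put $\kappa=|A_o/(A_o\cap A_{o'})|$. By 3.1(a) and Fourier inversion on $S_o$,
$$t\beta_{o',\theta'}=\kappa\sum_{v\in T}\psi_t(v)\theta'(v)e_o^v=\kappa\frac{|T|}{|S_o|}\sum_{\theta}\beta_{o,\theta},$$
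where $\theta$ runs over the characters of $S_o$ which agree with $\psi_t\theta'$ on $T$. Thus $M_S$ is positive. It is an atom by 1.4(a), and the theorem follows.

**3.3.** We may always take $S=L$, so the direct sum of all simple modules is positive. Already for $G=\mathbf Z/2$, with both types of orbit, this atom is none of the $M_{H,H'}$.

As a larger example, let $G=(\mathbf Z/2)^2$ with all five types of orbit, as for the family with ten members in type $B_6$. The intersections of $S$ with $G\times1$ and $1\times\hat G$ may be arbitrary subgroups. For a subgroup $A$ of order $2$, there are then two choices for $S\cap(A\times A^\perp)$ if $S$ contains neither $A\times1$ nor $1\times A^\perp$, and one choice otherwise. Summing over the five choices of $S\cap(G\times1)$ gives $21+3\cdot13+5=65$ atoms. Only $12$ of these have the form $M_{H,H'}$.

## 4. The group $S_3$ and Hadamard matrices

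**4.1.** Let $p$ be an odd prime, and let $G$ be the group of affine bijections of $\mathbf F_p$. Let $X=o\sqcup o'$, where $o$ is a point and $o'=\mathbf F_p$. Let $g_2:x\mapsto-x$ and $g_p:x\mapsto x+1$. Let $r$ be the irreducible representation of $G$ of dimension $p-1$. For $a,b,b'\in\mathbf N$ we consider
$$M=M(a,b,b')=((1,1))\oplus a((g_2,1))\oplus b((g_p,1))\oplus b'((1,r)).$$
Let $M^-$ be the second summand and $M^+$ the sum of the other three. Then
$$\dim1_oM^+=b+1,\qquad\dim1_{o'}M^+=b'+1,\qquad\dim1_oM^-=\dim1_{o'}M^-=a.$$

Let $u,u'$ be the trivial line bundles on $o\times o'$ and $o'\times o$. A one dimensional character $\chi$ of $G$, placed on the diagonal of $X$, is a central element of $\mathcal F$. The basis $\mathcal B$ consists of
$$\chi1_o,\quad\chi1_{o'},\quad\chi u,\quad\chi u',\quad uu'-1_o,\quad u'u-1_{o'}.$$
The last two are $r$ and the line bundle on the complement of the diagonal in $o'\times o'$.

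Let $\varepsilon$ be the operator on $M$ equal to $\pm1$ on $M^\pm$. Then $\chi$ acts as $1$ or as $\varepsilon$, according as $\chi(g_2)$ is $1$ or $-1$. On $M^-$ we have $uu'=1_o$ and $u'u=1_{o'}$. On $M^+$ we have

(a) $u=\pi_ou\pi_{o'},\quad u'=\pi_{o'}u'\pi_o,\quad uu'=p\pi_o,\quad u'u=p\pi_{o'}$.

**Proposition 4.2.** *$M(a,b,b')$ is positive if and only if $a\le\min(b,b')+1$ and there exist real numbers $\lambda_1,\dots,\lambda_{b+1},\lambda'_1,\dots,\lambda'_{b'+1}$ and real $a\times a$ matrices $U,U'$ such that*

*(a) $\lambda_i\ge1/p$ and $\lambda'_j\ge1/p$ for all $i,j$, and $\sum\lambda_i=\sum\lambda'_j=1$;*

*(b) $UU'=1$, and $|U_{ij}|,|U'_{ji}|\le\sqrt{p\lambda_i\lambda'_j}$ for $i,j\le a$.*

Suppose that $M$ has a positive basis. By 1.3(a) we may assume that $\varepsilon$ permutes it. There are $b+1$ orbits of $\varepsilon$ on the basis of $1_oM$, and $a$ of them have two elements. Thus $a\le b+1$, and this basis has the form

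(c) $f_i\pm\bar f_i\ \ (i\le a),\qquad f_i\ \ (a<i\le b+1)$,

where $(f_i)$ is a basis of $1_oM^+$ and $(\bar f_i)$ is a basis of $1_oM^-$. The same holds for $1_{o'}M$, with vectors $f'_j,\bar f'_j$.

An operator $t$ from one of these two spaces to either of them, commuting with $\varepsilon$, has matrices $t^+,t^-$ on $M^+,M^-$. From (c) we see that

(d) $t$ is nonnegative if and only if $t^+\ge0$, $t^-$ is real, and $|t^-_{ij}|\le t^+_{ij}$ for $i,j\le a$.

By 1.4(a), $\pi_o^+$ is an idempotent matrix of rank one with all entries $>0$. Let $\lambda_i$ be its diagonal entries; their sum is $1$. Multiplying each $f_i$, together with $\bar f_i$, by a positive scalar, we can arrange that $\pi_o^+=(\sqrt{\lambda_i\lambda_k})$. Likewise we arrange that $\pi_{o'}^+=(\sqrt{\lambda'_j\lambda'_k})$.

By 4.1(a) we now have
$$u^+_{ij}=z\sqrt{\lambda_i\lambda'_j},\qquad (u')^+_{ji}=z'\sqrt{\lambda_i\lambda'_j},\qquad zz'=p.$$
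Multiplying the whole basis of $1_oM$ by one scalar makes $z=z'=\sqrt p$. Put $U=u^-$ and $U'=(u')^-$, so that $UU'=1$. By (d), the operators $uu'-1_o$ and $u'u-1_{o'}$ are nonnegative exactly when (a) holds. The operators $u,u'$ are nonnegative exactly when $U,U'$ are real and (b) holds.

Conversely, suppose that $\lambda,\lambda',U,U'$ are given. Any two idempotent matrices of rank one and of the same size are conjugate. So there are bases $(f_i),(f'_j)$ in which $\pi_o^+,\pi_{o'}^+$ have the symmetric form above. Take any such bases, and multiply all $f_i$ by one scalar so that $z=z'=\sqrt p$. Choose $(\bar f_i),(\bar f'_j)$ so that $u^-=U$; then $(u')^-=U'$. By the previous paragraph, the basis given by (c) is positive. This establishes the proposition.

**Theorem 4.3.** *Let $1\le a\le p$. Then $M(a,p-1,b')$ is positive if and only if $b'=a-1$ and there is a Hadamard matrix of order $a$. In that case every solution of 4.2(a),(b) has $\lambda'_j=1/a$ for all $j$.*

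In any solution, 4.2(a) forces $\lambda_i=1/p$ for all $i$. So for $i\le a$,
$$1=\sum_{j\le a}U_{ij}U'_{ji}\le\sum_{j\le a}\lambda'_j\le1.$$
Equality holds throughout. Hence $b'+1=a$ and $U_{ij}=U'_{ji}=h_{ij}\sqrt{\lambda'_j}$ with $h_{ij}=\pm1$. The equation $U'U=1$ now reads
$$\sqrt{\lambda'_j\lambda'_k}\sum_ih_{ij}h_{ik}=\delta_{jk}.$$
Thus $(h_{ij})$ is a Hadamard matrix and $\lambda'_j=1/a$. Conversely, the same formulas produce a solution from any Hadamard matrix of order $a$.

**Theorem 4.4.** *Let $p=3$, so that $G=S_3$.*

*(a) For $X=o\sqcup o'$ there are $18$ atoms. They are the $M(a,b,b')$ in the following three cases:*

- *$a=0$, $b\le2$ and $b'\le2$;*
- *$a=1$ and $b+b'\le2$;*
- *$a=2$ and $(b,b')\in\{(1,1),(1,2),(2,1)\}$.*

*(b) For $X=o\sqcup o'\sqcup o''$, with $o''$ a free orbit, there are $23$ atoms. They are the modules $M(a,b,b')\oplus b''((1,\mathrm{sgn}))$ such that $(a,b,b')$ is as in (a), $(a,b,b')\ne(2,2,1)$, and*
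$$(b',b'')\in\{(0,0),(0,1),(1,0),(2,1)\}.$$

We prove (a). The four simple modules in 4.1 are now the only ones, so every atom is some $M(a,b,b')$. Condition 4.2(a) can be met exactly when $b,b'\le2$. This settles $a=0$ and shows that $a\le3$.

For $a=1$, condition 4.2(b) can be met exactly when $3\lambda_1\lambda'_1\ge1$. The largest possible values are $\lambda_1=1-b/3$ and $\lambda'_1=1-b'/3$. So the condition is $(3-b)(3-b')\ge3$, that is, $b+b'\le2$.

For $a\ge2$ we have $b,b'\ge1$. The cases with $b=2$ are decided by 4.3, there being a Hadamard matrix of order $2$ but none of order $3$. So are the cases with $b'=2$, since the conditions in 4.2 are symmetric in $b,b'$. The remaining case $(2,1,1)$ has the solution
$$\lambda=(\tfrac12,\tfrac12),\qquad\lambda'=(\tfrac23,\tfrac13),\qquad U=U'=\tfrac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$

We prove (b). Let $M=M(a,b,b')\oplus b''((1,\mathrm{sgn}))$, and include the last summand in $M^+$. Take $o''=G$. The set $\mathcal B_{o'',o''}$ consists of the graphs of the right translations, and we identify it with $G$. It acts on $1_{o''}M$ by $1\oplus b'r\oplus b''\mathrm{sgn}$. If $M$ is positive, then by 1.3(a) this representation has a basis $Y$ which $G$ permutes transitively. Such a basis exists exactly for the four listed pairs $(b',b'')$, so we restrict to those.

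Let $v\in\mathcal B_{o',o''}$ be the line bundle on the graph of $k\mapsto k(0)$, and let $v'$ be its transpose. The elements of $\mathcal B$ which involve $o''$ are $k,\ vk,\ kv'$ (for $k\in G$), $uv$ and $v'u'$. We have
$$v'v=1_{o''}+g_2,\qquad vv'=(1+\varepsilon)1_{o'},\qquad vg_2=v,\qquad g_2v'=v'.$$
So $v$ and $v'/2$ are inverse isomorphisms between $(1_{o''}M)^{g_2}$ and $1_{o'}M^+$. They intertwine $\pi_{o''}$ and $\pi_{o'}$. The first of these spaces has a basis formed by the sums over the $g_2$-orbits $O_j\subset Y$. In this basis $\pi_{o''}$ has all entries $>0$, and its diagonal entries are $|O_j|/|Y|$.

If $M$ is positive, the two isomorphisms are monomial by 1.3(a). Hence the solution found in 4.2 satisfies

(c) $\lambda'_j=|O_j|/|Y|$ for some numbering of the orbits.

Conversely, take a solution which satisfies (c). In the last part of the proof of 4.2 we may choose $f'_j$ to be a positive multiple of $v(\sum_{y\in O_j}y)$. Adjoin $Y$ to the basis constructed there. Then $G$, $v$ and $v'$ act by nonnegative matrices (note that $v'M^-=0$), so $M$ is positive.

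For $b'=0$ or $2$, condition (c) follows from 4.2(a). For $b'=1$ it says that $\{\lambda'_1,\lambda'_2\}=\{2/3,1/3\}$. The proof of (a) provides such solutions for $a\le1$ and for $(2,1,1)$. By 4.3 there is none for $(2,2,1)$. This gives (b).

**4.5.** For abelian $G$, the proof of 3.2 shows that a module containing $((1,1))$ once is positive as soon as each $1_oM$ is positive over $1_o\mathcal F1_o$. This fails for $S_3$. The module $M(3,2,2)$ meets the condition at both $o$ and $o'$, but it is not positive, because there is no Hadamard matrix of order $3$.

## 5. The groups $S_4$ and $S_5$

**5.1.** Let $G=S_5$, and let $X$ have one orbit for each of the stabilizers
$$S_2,\quad S_2\times S_2,\quad S_3,\quad\Delta,\quad S_4,\quad S_2\times S_3,\quad S_5.$$
Here $\Delta$ is the centralizer of $(12)(34)$, and the others are the standard Young subgroups. For $G=S_4$ we use the first five of these subgroups.

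Thus $G/\Delta$ is the set of double transpositions, and the other orbits are sets of ordered set partitions. Decomposing the permutation modules $\mathbf C[o^g]$ gives the table below. Each $\rho$ is followed by the numbers $n_o(g,\rho)$, with the orbits in the order above. Partitions denote representations of symmetric groups; for $g=(12)\in S_5$ they refer to $Z(g)/\langle g\rangle=S_3$. The symbols $\epsilon,\epsilon'$ denote characters of order $2$.

| $g$ | $G=S_4$ | $G=S_5$ |
|---|---|---|
| $1$ | $1$: 11111; $[31]$: 21100; $[22]$: 11010; $[211]$: 10000 | $1$: 1111111; $[41]$: 3221110; $[32]$: 3211010; $[311]$: 3110000; $[221]$: 2101000; $[2111]$: 1000000 |
| $(12)$ | $1$: 12111; $\epsilon$: 10100 | $1$: 1211121; $[21]$: 2221110; $[111]$: 1010000 |
| $(12)(34)$ | $1$: 01021; $\epsilon$: 01000; $\epsilon'$: 00010 | $1$: 0102111; $\epsilon$: 0100010; $\epsilon'$: 0001000 |
| $(123)$ | $1$: 00101 | $1$: 0010111; $\epsilon$: 0010100 |
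| $(1234)$ | $1$: 00011 | $1$: 0001101 |
| $(12345)$ | | $1$: 0000001 |
| $(123)(45)$ | | $1$: 0000011 |

**Theorem 5.2.** *Let $N=((g,\rho))$ be a simple module other than $((1,1))$. Then $M=((1,1))\oplus N$ fails to be positive in exactly the following five cases:*

*(a) $g=(12)$, with $\rho=1$ for $G=S_4$, or with $\rho\in\{1,[21]\}$ for $G=S_5$;*

*(b) $G=S_5$, $g=1$ and $\rho\in\{[311],[32]\}$.*

The proof occupies 5.3 and 5.4.

**5.3.** We first show that $M$ is positive outside these cases.

Every $g$ is conjugated to $g^{-1}$ by an element which fixes $X^g$ pointwise. For $(123)$ and $(123)(45)$ use $(12)$, and for $(1234)$ use $(13)$; the other cases are immediate. So all the matrices $t^g$ with $t\in\mathcal B$ are real. Every $\rho$ in the table is defined over $\mathbf R$. Hence $N$ can be realized as a submodule of $\mathbf C[X^g]$ spanned by real functions.

Suppose that $n_o(g,\rho)\le1$ for all $o$. Let $\eta_o$ be a real unit vector in $1_oN$, or $0$ if that space is zero. For $t\in\mathcal B_{o,o'}$ we can write $t\eta_{o'}=s\eta_o$ with $s$ real and $|s|\le d_t$, by 1.2(a). Since $t\xi_{o'}=d_t\xi_o$, the distinct vectors $\xi_o\pm\eta_o$ form a positive basis.

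If $g=1$ and $\rho$ is $[31]$, $[41]$ or $[221]$, then $M=M_{1,K}$. Here $K$ is respectively $S_3$, $S_4$ or the normalizer of $\langle(12345)\rangle$. So 2.2 applies.

There remains the case $g=(12)(34)$, $\rho=1$. Let $V$ be the normal subgroup of order $4$ in $S_4$. If $G=S_4$, then $M=M_{V,S_4}$. If $G=S_5$, then
$$M=\mathbf C[X]^G\oplus\mathbf C[X^g]^\Delta\ \subset\ \mathbf C[X]^{S_4}\oplus\mathbf C[X^g]^\Delta=M_{V,S_4}.$$
Let $C_o$ be the set of vectors in $1_oM$ with nonnegative coordinates in the basis of 2.2. Then $tC_{o'}\subset C_o$ for $t\in\mathcal B_{o,o'}$. It is therefore enough to show that each cone $C_o$ is generated by a basis of $1_oM$.

Now $C_o$ is a polyhedral cone in the real part of $1_oM$, and it contains no line. It has $\xi_o$ in its interior, since $\xi_o$ is a positive multiple of the class of the bundle $o\times\mathbf C[V]$. This suffices when $\dim1_oM\le2$, that is, when $o\ne G/\Delta$.

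Let $o=G/\Delta$. A vector of $1_oM$ consists of a constant function $z$ on $o$ and of values $z_1,z_2$ on the two $\Delta$-orbits in $o^g$, which have sizes $1,2$. The group $V$ fixes the three points of $o^g$ and acts freely on the other points. At each of the three points the resulting function on $V$ has values $z,z_1,z_2,z_2$. So $C_o$ is defined by
$$z+z_1+2z_2\ge0,\qquad z+z_1-2z_2\ge0,\qquad z-z_1\ge0.$$
The condition $z\ge0$ from the free orbits follows from these. The three linear forms are independent, so $C_o$ is generated by a basis.

**5.4.** We now assume that $M$ is positive in one of the five cases, and we reach a contradiction.

In case 5.2(a) take $o=G/(S_2\times S_2)$, so that $\dim1_oM=3$. The line bundles on the diagonal of $o$ form a group of order $4$. The one given by the sign character acts as $-1$ on $1_oN$, so the invariants of this group in $1_oM$ have dimension $1$. By 1.3(a), a group of order $4$ acts transitively on three elements, which is impossible.

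In case 5.2(b) take $o=G/S_2$. Then $1_oM=(1\oplus\rho)^{S_2}$ has dimension $4$. The trivial line bundles on the orbits in $o\times o$ act as positive multiples of the operators $eke$, where $k\in G$ and $e=(1+(12))/2$. So these operators are nonnegative. In particular we may assume that the group $\Sigma$ of permutations of $\{3,4,5\}$ permutes the basis. For $\rho=[311]$ the table shows that $\Sigma$ has a single orbit. This is impossible, as $4$ does not divide $6$.

For $\rho=[32]$ the table shows that $\Sigma$ has two orbits and that $(34)$ has three. So the basis consists of a fixed vector $\beta_0$ and of vectors $\beta_3,\beta_4,\beta_5$ permuted in the natural way. Write $\beta_0=\xi+f$, with $\xi=\pi_o\beta_0$ and $f\in\rho^{S_2\times S_3}$. By 1.4(a) all coordinates of $\xi$ are $>0$, so $f\ne0$.

Realize $\rho$ in the functions on $2$-element subsets of $\{1,\dots,5\}$. Up to a scalar, $f$ takes the values $3,-1,1$ on the subsets meeting $\{1,2\}$ in $2,1,0$ points. Let $\tau=(13)(24)$. Evaluating at $\{1,2\}$ shows that $\tau f\ne f$ and that the $\Sigma$-average of $\tau f$ is $f/3$.

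The space $(1\oplus\rho)^{S_2\times S_2}$ has basis $\beta_0,\beta_3+\beta_4,\beta_5$. On it $\tau$ acts by a nonnegative involution, hence monomially. Since $\tau\beta_0=\xi+\tau f$ is not proportional to $\beta_0$, it lies in the span of $\beta_3,\beta_4,\beta_5$. So does its $\Sigma$-average, which is
$$\xi+\tfrac13f=\tfrac23\xi+\tfrac13\beta_0.$$
But the coefficient of $\beta_0$ in this vector is $>0$. This contradiction finishes the proof of 5.2.

## 6. Application to Weyl groups

**6.1.** Let $W$ be an irreducible Weyl group and $c$ a two-sided cell. Let $\mathbf J_c$ be the corresponding summand of the asymptotic Hecke algebra $\mathbf J$ over $\mathbf C$, with basis $\{t_w;w\in c\}$. The isomorphism $\mathbf C[W]\cong\mathbf J$ of [L87] identifies $\mathbf J_c$-modules with certain $W$-modules, which form a category $Mod_c(W)$. As in [L25, 7.2], positivity in $Mod_c(W)$ refers to the matrices of the $t_w$.

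We use the following known results.

(a) ([L87a]; see [L19, 0.3].) A finite group $G$ is attached to $c$. The irreducible objects of $Mod_c(W)$ are labelled $E_{g,\rho}$ by certain pairs $(g,\rho)$, and $E_{1,1}$ is the special one. To each left cell $\Gamma\subset c$ is attached a subgroup $H_\Gamma\subset G$. The multiplicity of $E_{g,\rho}$ in the representation carried by $\Gamma$ is that of $\rho$ in $\mathbf C[(G/H_\Gamma)^g]$.

(b) ([L87a], [L19].) In classical types $G$ is an elementary abelian $2$-group. In exceptional types $G=S_n$ with $n\le5$.

- If $G$ is abelian, then $\{1\}$ is one of the $H_\Gamma$, unless $Mod_c(W)$ has exactly two irreducible objects.
- If $G=S_3$, the $H_\Gamma$ are $S_2,S_3$ in type $G_2$, and $\{1\},S_2,S_3$ in types $E_6,E_7,E_8$.
- The group $S_4$ occurs for a single cell, in type $F_4$, and $S_5$ for a single cell, in type $E_8$. The $H_\Gamma$ are then the subgroups in 5.1.

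(c) (Conjectured in [L87a], with the proof completed in [BFO]; see [L25, 7.3] and [LO, 1.4].) Let $X=\sqcup_\Gamma G/H_\Gamma$. There is an isomorphism $\mathbf J_c\cong\mathcal F$ which takes $\{t_w\}$ onto $\mathcal B$. It takes the representation carried by $\Gamma$ to $\mathcal F1_o$, where $o=G/H_\Gamma$.

(d) ([L19, Theorem 0.4].) The new representations form a basis of the Grothendieck group of $Mod_c(W)$. Each of them comes from a pair $H\subset H'$ as in 2.1, in the sense that it contains $E_{g,\rho}$ as many times as $\mathbf C[Y_g]$ contains $\rho$. Each of $H,H'$ is trivial or conjugate to some $H_\Gamma$.

(e) ([L18].) $E_{1,1}$ is positive.

**6.2.** We check that the two labellings agree:

(a) *under 6.1(c), $E_{g,\rho}$ corresponds to $((g,\rho))$.*

For $E_{1,1}$ this follows from 6.1(e) and 1.4(a). In general, by 6.1(a),(c), the simple module corresponding to $E_{g,\rho}$ has the same numbers $n_o$ as $((g,\rho))$. So it is enough to see that these numbers separate the simple modules other than $((1,1))$.

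This is vacuous if there are only two simple modules. For $S_4$ and $S_5$ it is seen in the table of 5.1. For $S_3$ it is seen from the dimensions in 4.1, together with the fact that $((1,\mathrm{sgn}))$ is supported on the free orbits.

In the remaining cases $G$ is abelian and $\{1\}$ is one of the $H_\Gamma$. By 6.1(d), the space of functions on $L$ then has a basis consisting of characteristic functions of sets $H\times H'^\perp=L_o\cap L_{o'}$, where $o=G/H$ and $o'=G/H'$ occur in $X$. So the sets $L_o$ separate the points of $L$, and (a) holds.

**Theorem 6.3.** *Let $c$ be a two-sided cell of an irreducible Weyl group $W$.*

*(a) Every new representation in $Mod_c(W)$ is positive. It has a basis in which all $t_w$ act by matrices with entries in $\mathbf N$.*

*(b) The positive objects of $Mod_c(W)$ are the direct sums of atoms. An atom contains the special representation once, and it contains $E_{g,\rho}$ at most $\dim(\rho)|G|/|Z(g)|$ times.*

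*(c) Suppose that $G$ is abelian, as it is in all classical types. The atoms are the modules $\oplus_{v\in S}E_v$, where $S$ is any set of labels which meets $H_\Gamma\times H_\Gamma^\perp$ in a subgroup for every left cell $\Gamma\subset c$. In particular, the direct sum of all irreducible objects of $Mod_c(W)$ is positive.*

*(d) Suppose that $G=S_3$. The atoms are the $18$ modules of 4.4(a) in type $G_2$, and the $23$ modules of 4.4(b) in types $E_6,E_7,E_8$.*

*(e) In every type, the positive objects of length two are the modules $E_{1,1}\oplus E$, where $E$ is any irreducible object other than the five listed in 5.2 (one in type $F_4$, four in type $E_8$).*

By 6.1(c), 6.2(a) and 1.3(c), the results of §§1–5 apply to $Mod_c(W)$. Part (a) follows from 2.2 and 6.1(d). Parts (b), (c), (d) follow from 1.4, 3.2, 4.4 respectively, using 6.1(b).

For (e), a nonzero positive module contains $E_{1,1}$ by (b), and $E_{1,1}\oplus E_{1,1}$ is positive. Let $E\ne E_{1,1}$ be irreducible. If $G$ is abelian, then every $\{1,v\}$ is a subgroup of $G\times\hat G$, so $E_{1,1}\oplus E$ is positive by (c). If $G=S_3$, all the modules $E_{1,1}\oplus E$ occur in the lists of 4.4. For $S_4$ and $S_5$ we use 5.2.
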